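\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\pto}{\xrightarrow{\mathbb{P}}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\RSA}{\textsc{rsa}}
\newcommand{\CRG}{\textsc{crg}}

\title{A rising threshold for random sequential adsorption\\
on clustered random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dhara, van Leeuwaarden and Mukherjee proposed a mean-field model for random
sequential adsorption in which small cliques, called households, are overlaid
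with sparse random edges. They obtained its jamming fraction from a fluid limit
for a two-dimensional Markov chain. We give a short proof that uses no
martingales and no Gr\"onwall estimate. An exact coupling shows that the random
edges only determine the moment at which the process on the households is
stopped. The limit then follows from the law of large numbers, and the Gaussian
fluctuations from the central limit theorem for independent summands. The same
coupling shows that the limit depends on whether households are drawn during
the process, as in the original proof, or fixed beforehand. We determine it in
both cases.
\end{abstract}

\section{Introduction}

In random sequential adsorption (\RSA) on a graph, the vertices are inspected in
uniformly random order, and each is activated unless it already has an active
neighbor. The final proportion of active vertices is the \emph{jamming
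fraction}. On a random geometric graph this process describes the deposition of
hard spheres, for which no formula is known beyond dimension one. As a solvable
substitute, Dhara, van Leeuwaarden and Mukherjee~\cite{DLM} introduced a
clustered random graph. Their main theorem identifies the limiting jamming
fraction through an integral equation, and a second theorem describes the
fluctuations.

Their proof follows two vertex counts through an exploration algorithm. It
splits each into a drift and a martingale, computes the quadratic variations,
and compares the result with the integral equation by Gr\"onwall's inequality.
The fluctuations require in addition a martingale functional central limit
theorem, a system of stochastic differential equations and a theorem on hitting
times. Fluid limits are also the main tool for related models~\cite{BJM,BJL,RS};
see~\cite{War} for a short account of the general method. Another approach
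passes to the local limit of the graph~\cite{KMMS}. For the Erd\H{o}s--R\'enyi
graph, treated in~\cite{GM,Pit,McD}, much less is needed, because the waiting
times between activations are independent geometric variables.

We show that a comparably simple description survives the addition of
households. Give the vertices uniform labels, and activate them from the largest
label downwards. To block each remaining vertex with probability $p$, it is
enough to cut off the lowest fraction $p$ of the remaining range of labels. The
vertices blocked in this way were last in line, so the order of activation is
not disturbed. The jamming fraction is therefore determined by the sign of one
explicit sum.

Several ingredients are classical. Uniform labels are a standard way to generate
\RSA~\cite{PS,KMMS}. Reading off a final size from a threshold crossing is in
the spirit of Sellke's construction for epidemics~\cite{Sel}, and the separate
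treatment of local and global contacts is familiar from household
epidemics~\cite{BMS}. Formula~\eqref{eq:renyi} below adapts R\'enyi's
representation of order statistics~\cite{Ren}. We are not aware of an earlier
appearance of the coupling itself (Lemma~\ref{lem:coupling}).

One point about the model needs care. In~\cite{DLM} the exploration algorithm is
asserted to have the same law as \RSA{} on the graph sampled in advance. It does
not, because a uniformly chosen vertex of that graph lies in a size-biased
household. The limit stated in~\cite{DLM} is correct for the exploration
algorithm, which is the process analyzed there, and we prove it for all
parameter values. For the graph sampled in advance it is incorrect except in two
boundary cases, and we prove the formula that replaces it.

Section~\ref{sec:model} describes the two processes and
Section~\ref{sec:results} states the results. The whole proof of the main
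theorem is in Section~\ref{sec:lln}. Sections~\ref{sec:clt} and~\ref{sec:fixed}
treat the fluctuations and the graph sampled in advance, and
Section~\ref{sec:discussion} contains closing remarks.

\section{Clustered random graphs}\label{sec:model}

Fix $c>0$ and $\alpha\in[0,1]$, and for $n>c$ write
\[
\sigma^2=\alpha c,\qquad \mu=1+\alpha c,\qquad \lambda=(1-\alpha)c,\qquad
p=\lambda/n,\qquad q=1-p.
\]
Let $H_1,H_2,\dots$ be independent $1+\mathrm{Poisson}(\alpha c)$ variables.
They have mean $\mu$ and variance $\sigma^2$. To form the graph
\CRG$(c,\alpha)$, split $n$ vertices into households of sizes $H_1,H_2,\dots$,
truncating the last one. Make each household a clique, and join every other pair
of vertices independently with probability $p$.

To describe \RSA{} we keep two sets. After $k$ activations, the \emph{pool}
$P_k$ consists of the vertices outside the households of the active vertices.
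The \emph{unexplored set} $U_k\subseteq P_k$ consists of the vertices that are
neither active nor blocked. Both sets initially contain all $n$ vertices. If
$U_{k-1}\neq\emptyset$, then step $k$ has three parts.
\begin{itemize}
\item[(i)] A uniformly chosen vertex $v_k\in U_{k-1}$ is activated.
\item[(ii)] The household of $v_k$, including $v_k$, is deleted from both sets.
\item[(iii)] Each vertex that is still unexplored is blocked independently with
probability $p$. It then leaves the unexplored set but stays in the pool.
\end{itemize}
Let $N$ be the total number of steps. The household in (ii) can be specified in
two ways.

\paragraph{Sequential households.}
The household consists of $v_k$ and $\min\{H_k,|P_{k-1}|\}-1$ further vertices,
sampled uniformly from $P_{k-1}\setminus\{v_k\}$. This is the exploration
algorithm of~\cite[Section~4.1]{DLM}, where the pool is called
$\mathrm{U}\cup\mathrm{BO}$. We write $J_n^\star=N/n$.

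\paragraph{Fixed households.}
The household is the block containing $v_k$ in the partition sampled in advance.
This is \RSA{} on \CRG$(c,\alpha)$, since the edges examined in (iii) have not
been examined before. We write $\hat J_n=N/n$.

\medskip
The two rules differ already in the first step. As $n\to\infty$, the mean size
of the first household tends to $\mu$ under the first rule, and to
$\E[H_1^2]/\mu=\mu+\sigma^2/\mu$ under the second.

\section{Main results}\label{sec:results}

\subsection{Limiting jamming fraction}

We begin with the main theorem of~\cite{DLM}.

\begin{theorem}[Limiting jamming fraction]\label{th:lln}
Let $c>0$ and $\alpha\in[0,1]$. Then $J_n^\star\pto J^\star$, where $J^\star$ is
the smallest nonnegative zero of the solution of
\begin{equation}\label{eq:x}
x(t)=1-t-\int_0^t\Big(\frac{\alpha c}{1-(1+\alpha c)s}+(1-\alpha)c\Big)x(s)\dif s .
\end{equation}
\end{theorem}

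For $\alpha=1$ the solution is $x(t)=1-\mu t$, and $J^\star=1/\mu$. For
$\alpha<1$ we will see that $J^\star<1/\mu$. Throughout, for $0\le t<1/\mu$, we
put
\begin{equation}\label{eq:yzw}
y(t)=1-\mu t,\qquad z(t)=y(t)^{1/\mu},\qquad w(t)=\e^{\lambda t}z(t)/y(t).
\end{equation}
These functions describe the picture behind the proof. After $nt$ activations
the pool holds about $ny(t)$ vertices, the current label has fallen to about
$z(t)$, and the cut-off has risen to about
$\lambda\int_0^t\e^{-\lambda(t-s)}z(s)\dif s$. The label meets the cut-off at
time $J^\star$.

\subsection{Fluctuations of the jamming fraction}

Put $f=-\lambda-\sigma^2/y$, $g=\sigma^2x/y^2$ and $\beta=(\lambda+\sigma^2/y)x$.
Let $\sigma_{xx}$ and $\sigma_{xy}$ solve the linear system
\begin{equation}\label{eq:system}
\sigma_{xx}'=2f\sigma_{xx}+2g\sigma_{xy}+\beta,\qquad
\sigma_{xy}'=f\sigma_{xy}+\sigma^2(tg+x/y)
\end{equation}
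on $[0,1/\mu)$ with zero initial values. This is the system
in~\cite[Theorem~3.2]{DLM}, where the term $\sigma^2x/y$ is written as
$\sqrt\beta\,\sigma\rho$. We recover that theorem, together with an integral
formula for the variance.

\begin{theorem}[Gaussian fluctuations]\label{th:clt}
Let $c>0$ and $\alpha\in[0,1]$. Then $\sqrt n(J_n^\star-J^\star)$ converges in
distribution to a centered normal variable with some variance $V^\star$. For
$\alpha<1$,
\begin{equation}\label{eq:V}
V^\star=\sigma_{xx}(J^\star)
=\frac1{w(J^\star)^2}\int_0^{J^\star}\big(\varphi(t)^2+\sigma^2\psi(t)^2\big)\dif t,
\end{equation}
where $\varphi=w(1-x/y)$ and $\psi(t)=\int_t^{J^\star}\varphi(s)y(s)^{-1}\dif s$.
For $\alpha=1$, $V^\star=\sigma^2/\mu^3$.
\end{theorem}

The case $\alpha=1$ has to be stated separately, because $J^\star=1/\mu$ then
lies outside the interval on which~\eqref{eq:system} is posed.

\subsection{Fixed households}

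Let $G(u)=\E[u^{H_1}]=u\e^{-\alpha c(1-u)}$.

\begin{theorem}[Limit for fixed households]\label{th:fixed}
Let $c>0$ and $\alpha\in[0,1]$. Then $\hat J_n\pto\hat J=(1-G(u_*))/\mu$, where
$u_*\in[0,1)$ is determined by
\begin{equation}\label{eq:ustar}
\int_{u_*}^1\e^{\lambda(1-G(u))/\mu}\dif u=1.
\end{equation}
Moreover, $\hat J=J^\star$ for $\alpha\in\{0,1\}$, and $\hat J<J^\star$ for
$0<\alpha<1$.
\end{theorem}

\section{Proof of Theorem~\texorpdfstring{\ref{th:lln}}{3.1}}\label{sec:lln}

We first express the law of $N$ through the process without part (iii). We then
find the limit of the labels in that process and substitute it.

\subsection{The rising threshold}

Give the vertices independent uniform labels in $(0,1)$, independent of the
randomness used to form households. Consider the \emph{household process}: at
step $k$, activate the vertex $v_k$ with the largest label in the pool, and
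delete its household from the pool. Let $Z_k$ be the label of $v_k$, with
$Z_0=1$, and with $Z_k=0$ if $P_{k-1}$ is empty. Define a threshold by
\[
B_0=0,\qquad B_k=B_{k-1}+p(Z_k-B_{k-1}).
\]
Solving this recursion gives
\begin{equation}\label{eq:D}
D_k:=q^{-k}(Z_k-B_k)=q^{-k}Z_k-p\sum_{i=1}^kq^{-i}Z_i .
\end{equation}

\begin{lemma}[Exact coupling]\label{lem:coupling}
Under either household rule, $\PP(N\ge k)=\PP(D_k>0)$ for every $k\ge1$.
\end{lemma}

\begin{proof}
In the household process, let $U_k$ be the set of vertices of $P_k$ with label
above $B_k$. We claim that $(P_k,U_k)$ evolves according to (i)--(iii) until
$U_k$ is first empty. We prove this by induction, together with the following
statement.
\begin{quote}
Given the sizes $H_1,H_2,\dots$ (or the fixed partition) and
$(v_i,Z_i,P_i,U_i)_{i\le k}$, the labels in $U_k$ are independent and uniform on
$(B_k,Z_k)$.
\end{quote}
This holds for $k=0$. Suppose it holds for $k-1$ and that
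$U_{k-1}\ne\emptyset$. The largest label in the pool then belongs to $U_{k-1}$,
so $v_k$ is uniform in $U_{k-1}$, as (i) requires. Given also $v_k$ and $Z_k$,
the other labels in $U_{k-1}$ are independent and uniform on $(B_{k-1},Z_k)$.
The deletion (ii) does not look at these labels. The new threshold $B_k$ cuts
off the lowest fraction $p$ of the interval $(B_{k-1},Z_k)$. Hence the remaining
unexplored vertices fall below it independently with probability $p$, as (iii)
requires, and the surviving labels are independent and uniform on $(B_k,Z_k)$.
No blocked vertex returns, since $B_k\ge B_{k-1}$. This completes the induction.

We may therefore take $N=\min\{k:U_k=\emptyset\}$. The set $U_{k-1}$ is nonempty
exactly when $Z_k>B_{k-1}$. Since $D_k=q^{-(k-1)}(Z_k-B_{k-1})$, this is the
condition $D_k>0$. The same formula and $Z_k\le Z_{k-1}$ give $D_k\le D_{k-1}$.
Thus $N\ge k$ if and only if $D_k>0$.
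\end{proof}

\subsection{The labels of the activated vertices}

From here to the end of Section~\ref{sec:clt}, households are sequential. Put
$Y_i=n-H_1-\dots-H_i$. As long as it is positive, $Y_i$ is the size of $P_i$.

\begin{lemma}\label{lem:labels}
For $0<t<1/\mu$, we have $Z_{\ceil{nt}}\pto z(t)$.
\end{lemma}

\begin{proof}
Condition on $H_1,H_2,\dots$. Given the first $i-1$ steps of the household
process, the $Y_{i-1}$ labels in the pool are independent and uniform on
$(0,Z_{i-1})$, by the induction above with $p=0$. Their maximum is $Z_i$, so
$(Z_i/Z_{i-1})^{Y_{i-1}}$ is uniform on $(0,1)$ and independent of the past.
Consequently, when $Y_{k-1}>0$,
\begin{equation}\label{eq:renyi}
-\log Z_k=\sum_{i=1}^k\frac{E_i}{Y_{i-1}},
\end{equation}
where the $E_i$ are independent standard exponential variables, independent of
the household sizes. By the strong law of large numbers,
$\max_{i\le n}|Y_i/n-y(i/n)|\to0$ almost surely. For $k=\ceil{nt}$, the
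conditional mean of the sum in~\eqref{eq:renyi} therefore tends to
$\int_0^ty(s)^{-1}\dif s=-\log z(t)$, and its conditional variance is
$\sum_{i\le k}Y_{i-1}^{-2}=O(1/n)$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The change of sign}\label{sec:sign}

The term subtracted in~\eqref{eq:D} equals
$\lambda\int_0^{k/n}q^{-\ceil{ns}}Z_{\ceil{ns}}\dif s$. For $0<s<1/\mu$ the
integrand is uniformly bounded, so by Lemma~\ref{lem:labels} it converges in
$L^1$ to $\e^{\lambda s}z(s)$. By bounded convergence, for $0<t<1/\mu$,
\begin{equation}\label{eq:d}
D_{\ceil{nt}}\pto d(t):=\e^{\lambda t}z(t)-\lambda\int_0^t\e^{\lambda s}z(s)\dif s .
\end{equation}
Here $d(0)=1$ and $d'=\e^{\lambda t}z'=-w$. Since $w'/w=\lambda+\alpha c/y$,
equation~\eqref{eq:x} says that $(wx)'=-w$ and $(wx)(0)=1$. Hence
\begin{equation}\label{eq:dwx}
d=wx.
\end{equation}
The function $d$ is strictly decreasing, and its limit at $1/\mu$ is negative if
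$\lambda>0$ and zero if $\lambda=0$. Its unique zero in $[0,1/\mu]$ is thus
$J^\star$. By Lemma~\ref{lem:coupling} and~\eqref{eq:d},
\[
\PP(J_n^\star\ge t)=\PP(D_{\ceil{nt}}>0)\longrightarrow
\begin{cases}1,&0<t<J^\star,\\ 0,&J^\star<t<1/\mu.\end{cases}
\]
Finally, for $t>1/\mu$ the law of large numbers gives
$\PP(J_n^\star\ge t)\le\PP(Y_{\ceil{nt}-1}>0)\to0$, which supplies the upper
bound when $J^\star=1/\mu$. Theorem~\ref{th:lln} is proved.\qed

\section{Proof of Theorem~\texorpdfstring{\ref{th:clt}}{3.2}}\label{sec:clt}

Write $J=J^\star$, fix $u\in\mathbb R$, and set
\[
k=\ceil{nJ+u\sqrt n},\qquad t_i=i/n,\qquad
S_i=\sum_{j\le i}(H_j-\mu)=ny(t_i)-Y_i .
\]
We need the limit of $\PP(\sqrt n(J_n^\star-J)\ge u)=\PP(N\ge k)$.

If $\alpha=1$, then $N\ge k$ means $Y_{k-1}>0$, that is,
$S_{k-1}<-\mu u\sqrt n+O(1)$. Since $S_{k-1}/\sqrt n$ is asymptotically centered
normal with variance $\sigma^2/\mu$, the theorem holds with
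$V^\star=\sigma^2/\mu^3$.

Now let $\alpha<1$, so that $J<1/\mu$. On a neighborhood of $[0,J]$, all the
functions below are smooth and $y$ is bounded away from zero. We write
$\OP(a_n)$ for a term whose maximum modulus over $i\le k$, divided by $a_n$, is
tight.

\subsection{Reduction to independent summands}

Kolmogorov's maximal inequality gives $S_i=\OP(\sqrt n)$. We may thus work on
the event $Y_k>0$, whose probability tends to one, and there
\begin{equation}\label{eq:delta}
\delta_i:=\frac{S_{i-1}}{Y_{i-1}}
=\frac{S_{i-1}}{ny(t_{i-1})}+\OP(n^{-1})=\OP(n^{-1/2}).
\end{equation}
Put $\varepsilon_i=E_i(1+\delta_i)-1$, so that
$E_i/Y_{i-1}=(1+\varepsilon_i)/(ny(t_{i-1}))$. Given the household sizes, the
$\varepsilon_i$ are independent, with means $\delta_i$ and variances
$(1+\delta_i)^2$. A conditional application of Kolmogorov's inequality,
followed by~\eqref{eq:renyi}, gives
\[
R_i:=\frac1n\sum_{j\le i}\frac{\varepsilon_j}{y(t_{j-1})}=\OP(n^{-1/2}),
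\qquad Z_i=z(t_i)(1-R_i)+\OP(n^{-1}).
\]

Let $F(t)=\lambda\int_0^t\e^{\lambda s}z(s)\dif s$. By~\eqref{eq:d}
and~\eqref{eq:dwx}, $F=wy-wx=y\varphi$. We also have
\begin{gather*}
pq^{-i}z(t_i)=F(t_i)-F(t_{i-1})+O(n^{-2}),\qquad
q^{-k}z(t_k)=F(t_k)+d(t_k)+O(n^{-1}),\\
d(t_k)=-uw(J)n^{-1/2}+O(n^{-1}).
\end{gather*}
Substituting in~\eqref{eq:D} and summing by parts, we obtain
\begin{equation}\label{eq:lin}
\begin{split}
D_k&=d(t_k)-F(t_k)R_k+\sum_{i\le k}\big(F(t_i)-F(t_{i-1})\big)R_i+\OP(n^{-1})\\
&=-\frac{uw(J)}{\sqrt n}-\frac1n\sum_{i\le k}\varphi(t_{i-1})\varepsilon_i+\OP(n^{-1}).
\end{split}
\end{equation}

Now split $\varepsilon_i=(E_i-1)+\delta_i+(E_i-1)\delta_i$. The sum
$\sum_{i\le k}\varphi(t_{i-1})(E_i-1)\delta_i$ has conditional mean zero and
conditional variance $\OP(1)$, so it is $\OP(1)$. In
$\sum_{i\le k}\varphi(t_{i-1})\delta_i$ we insert~\eqref{eq:delta} and exchange
the order of summation. This yields
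\[
\sum_{i\le k}\varphi(t_{i-1})\varepsilon_i
=\sum_{i\le k}\Big[\varphi(t_{i-1})(E_i-1)+\psi_{n,i}(H_i-\mu)\Big]+\OP(1),
\]
where $\psi_{n,i}=n^{-1}\sum_{j=i}^{k-1}\varphi(t_j)/y(t_j)=\psi(t_i)+O(n^{-1/2})$.
The summands on the right are independent and centered, with uniformly bounded
third absolute moments. By Lyapunov's central limit theorem, their sum divided
by $\sqrt n$ converges in distribution to a centered normal variable $W$ with
variance $\int_0^J(\varphi^2+\sigma^2\psi^2)\dif t>0$. By
Lemma~\ref{lem:coupling} and~\eqref{eq:lin},
\[
\PP\big(\sqrt n(J_n^\star-J)\ge u\big)=\PP(D_k>0)\longrightarrow
\PP\big(-W/w(J)>u\big).
\]
This is the asserted convergence, with the variance given by the integral
expression in~\eqref{eq:V}.

\subsection{Identification of the variance}

It remains to check that this expression equals $\sigma_{xx}(J)$. Put $r=x/y$
and $m=\psi-wr$, and recall that $\varphi=w(1-r)$ and $\mu=1+\sigma^2$. From
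$(wx)'=-w$ we get $(wr)'=(\mu r-1)w/y=wg-\varphi/y$. Hence $m'=-wg$ and
$m(J)=0$. Using this, $w'=-fw$ and~\eqref{eq:system}, we find
\[
\big(w^2\sigma_{xx}+2wm\sigma_{xy}+\sigma^2tm^2\big)'
=w^2\beta+2\sigma^2wrm+\sigma^2m^2
=w^2(\beta-\sigma^2r^2)+\sigma^2\psi^2 .
\]
Since $\varphi'=(F/y)'=\lambda w+\mu\varphi/y$, we also have
\[
(wx\varphi)'=-w\varphi+\lambda w^2x+\mu wr\varphi
=w^2(\beta-\sigma^2r^2)-\varphi^2 .
\]
Subtract the second identity from the first and integrate over $[0,J]$. Because
$\sigma_{xx}$, $\sigma_{xy}$ and $\varphi$ vanish at $0$, while $x$ and $m$
vanish at $J$, the result is
$w(J)^2\sigma_{xx}(J)=\int_0^J(\varphi^2+\sigma^2\psi^2)\dif t$.\qed

\section{Proof of Theorem~\texorpdfstring{\ref{th:fixed}}{3.3}}\label{sec:fixed}

Lemma~\ref{lem:coupling} covers fixed households, so only
Lemma~\ref{lem:labels} has to be replaced. Now $Z_k$ is the $k$th largest of the
maximal labels of the households. Except for the truncated last household, the
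sizes and maximal labels can be read from an i.i.d.\ sequence $(H_j,L_j)$ with
$\PP(L_j\le u\mid H_j)=u^{H_j}$, so that $\PP(L_j\le u)=G(u)$. By the strong law
of large numbers, there are $(1+o(1))n/\mu$ households, and the proportion of
them with maximal label above $u$ tends to $1-G(u)$. As $G$ is an increasing
bijection of $[0,1]$, it follows that
\[
Z_{\ceil{nt}}\pto\hat z(t):=G^{-1}(1-\mu t),\qquad 0<t<1/\mu .
\]
Define $\hat d$ by the formula in~\eqref{eq:d} with $\hat z$ in place of $z$.
Substituting $u=\hat z(s)$ gives
\[
\hat d(t)=1+\int_0^t\e^{\lambda s}\hat z'(s)\dif s
=1-\int_{\hat z(t)}^1\e^{\lambda(1-G(u))/\mu}\dif u .
\]
This function decreases strictly from $1$ to $\hat d(1/\mu)\le0$, and $N$ is at
most the number of households. Exactly as in Section~\ref{sec:sign}, $\hat J_n$
converges in probability to the unique zero $\hat J$ of $\hat d$. Setting
$u_*=\hat z(\hat J)$ gives~\eqref{eq:ustar} and $\hat J=(1-G(u_*))/\mu$.

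If $\alpha=0$ then $\hat z=z$, and if $\alpha=1$ then $\hat J=1/\mu$. In both
cases $\hat J=J^\star$. Suppose that $0<\alpha<1$. Since
$uG'(u)=(1+\alpha cu)G(u)$, for $0<t<1/\mu$ we have
\[
-\frac{\hat z'}{\hat z}=\frac{\mu}{(1+\alpha c\hat z)\,y}>\frac1y=-\frac{z'}{z}.
\]
Thus $\hat z/z$ is strictly decreasing. With $\kappa=\hat z(J^\star)/z(J^\star)$,
this gives $\hat z>\kappa z$ on $[0,J^\star)$. As $\lambda>0$, the formula
in~\eqref{eq:d} shows that $\hat d(J^\star)<\kappa\,d(J^\star)=0$. Therefore
$\hat J<J^\star$.\qed

\section{Discussion}\label{sec:discussion}

The difficulty in tracking the unexplored vertices is that households and random
edges deplete them together. Under the coupling, the household process runs on
its own and the random edges enter only through the linear
expression~\eqref{eq:D}. The number of unexplored vertices never has to be
estimated, and no stability argument for~\eqref{eq:x} is needed.

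The proof of Lemma~\ref{lem:coupling} uses only that the deletion in (ii)
ignores the remaining labels. It therefore applies to the union of any graph
with an independent Erd\H{o}s--R\'enyi graph, with closed neighborhoods in place
of households. It also explains how the two limits are related: $J^\star$ is the
value that the formula of Theorem~\ref{th:fixed} returns when $G(u)$ is replaced
by $u^\mu$. To first order, sequential households thus behave as if they all had
size exactly $\mu$.

We have not treated the fluctuations of $\hat J_n$. Our results also say nothing
about how well either model approximates \RSA{} on random geometric graphs, a
question studied by simulation in~\cite{DLM}.

\end{document}
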